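# Paths stochastically maximize the range of graph-indexed random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Häggström and Mossel conjectured that the range of a uniformly random homomorphism from a connected bipartite $n$-vertex graph to $\mathbb Z$ is stochastically largest for the path. We prove this for all sufficiently large $n$. For Lipschitz functions we prove the corresponding conjecture for every connected graph. The main new tool is a correlation inequality for tree-indexed walks, proved by reflecting excursions. It shows that the range on a graph is stochastically dominated by the range on each of its spanning trees.

## 1. Introduction

Let $G$ be a finite connected graph with $n$ vertices. We consider two kinds of step set:

- $S=\{-1,1\}$, the *standard model*, in which $G$ must be bipartite;
- $S=\{-M,\dots,M\}$, the *$M$-Lipschitz model*, called *lazy* when $M=1$.

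A *height function* is a map $f:V(G)\to\mathbb Z$ with $f(x)-f(y)\in S$ on every edge. The *walk on $G$* is a uniformly random height function with a prescribed value at one vertex. Its range is $R_G=\max f-\min f$. Write $P_m$ for the path with $m$ **edges**.

Benjamini, Häggström and Mossel [1] conjectured that $\mathbb E R_G\le \mathbb E R_{P_{n-1}}$ in the standard model. Their *strong conjecture* is that, for all $k$,
$$
\mathbb P(R_G\le k)\ \ge\ \mathbb P(R_{P_{n-1}}\le k).\tag{1}
$$
Loebl, Nešetřil and Reed [2] posed the expectation problem for the lazy model. The strong conjecture is stated for both models in [5].

**Previous results.** The expectation inequalities were proved for trees by Wu, Xu and Zhu [3], for unicyclic graphs by Bok and Nešetřil [4], and for all graphs by Zhu [6] in September 2026. The best results on (1) that I know of are due to Berger, Ji and Metz [5]. They proved it for trees in the lazy model, and for trees with at most one vertex of degree at least three in the standard model.

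**New results.** A *difference event* is an event of the form
$$\{|f(x)-f(y)|\le d_{xy}\text{ for all }x,y\},\qquad d_{xy}=d_{yx}\in[0,\infty].$$

**Theorem 1.** *In each model, any two difference events for the walk on a finite tree satisfy $\mathbb P(\mathcal A\cap\mathcal B)\ge\mathbb P(\mathcal A)\mathbb P(\mathcal B)$. Consequently, for every spanning tree $T$ of $G$ and every $k$,*
$$\mathbb P(R_G\le k)\ge\mathbb P(R_T\le k).$$

**Theorem 2.** *In the $M$-Lipschitz model, (1) holds for every $M$, every connected graph and every $k$. It also holds for uniformly random real-valued $1$-Lipschitz functions.*

**Theorem 3.** *There are absolute constants $n_0,k_0$ such that, in the standard model, (1) holds for a connected bipartite graph $G$ in each of the following cases:*

- *(a) $n\ge n_0$, with $k$ arbitrary;*
- *(b) $k\ge k_0$, with $n$ arbitrary;*
- *(c) $G$ has a matching that misses at most one vertex, with $n$ and $k$ arbitrary.*

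Theorem 2 settles the strong conjecture in the lazy model. In the standard model, finitely many graphs remain undecided. I have not computed $n_0$ or checked those graphs.

**Method.** Procaccia and Zhang [7] bound covering probabilities by cutting a walk into arcs at a mirror and reflecting the arcs independently. Within each resulting class of walks, two requirements are easier to meet on the same side of the mirror than on opposite sides. Iterating this comparison leads to the extremal configuration.

We apply that idea to two copies of a tree glued along a subtree, with one requirement imposed on each copy. The comparison lets us separate the copies one vertex at a time, which proves Theorem 1. Further reflections then straighten the tree. The standard model has a parity obstruction to straightening, noted in [5], which we handle in Sections 4 and 5.

Cluster reflections of height functions are an established tool; see Cohen-Alloro and Peled [8]. The case of Lemma 4 in which all constraints are edges of a bipartite graph appears in [1, 6]. Lemma 6 adapts an argument of [5], and Section 5 uses ideas of Csikvári and Lin [9].

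## 2. Reflection and the correlation inequality

Consider height functions on a tree that lie in a given difference event. We may assume $d_{xy}\le\max S$ on edges. Fix a level $c\in\frac12\mathbb Z$, with $c\in\mathbb Z$ in the standard model.

Given such a function $f$, put $\rho=|f-c|$. Link distinct vertices $x,y$ if $\rho(x)+\rho(y)>d_{xy}$, and call the resulting connected components *clusters*. They play the role of the arcs in [7].

Linked vertices lie strictly on the same side of $c$, since otherwise $|f(x)-f(y)|=\rho(x)+\rho(y)>d_{xy}$.

Replacing $f$ by $2c-f$ on one cluster gives another height function in the event. Indeed, absolute differences within a cluster are unchanged, those between clusters are at most $\rho(x)+\rho(y)\le d_{xy}$, and parities are preserved in the standard model. This reflection changes neither $\rho$ nor the clusters.

**Lemma 4.** *Let $u,u'$ be distinct neighbours of a vertex $o$ in a tree. For every difference event $\mathcal A$,*
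$$\mathbb P(\mathcal A\mid f(u)=f(u'))\ge\mathbb P(\mathcal A).$$

*Proof.* Fix $f(o)=0$. Let $N(a,b)$ count the height functions in $\mathcal A$ with $f(u)=a$ and $f(u')=b$. For distinct $a,b\in S$, use the level $c=(a+b)/2$.

If $\{f(u),f(u')\}=\{a,b\}$, then $u$ and $u'$ lie in different clusters. Reflect the cluster of $u'$ if it does not contain $o$, and otherwise reflect the cluster of $u$. The rule depends only on $\rho$, so the map is injective. Hence
$$N(a,b)+N(b,a)\le N(a,a)+N(b,b).$$
Summing over unordered pairs gives $\sum_{a,b}N(a,b)\le |S|\sum_aN(a,a)$. Since $\mathbb P(f(u)=f(u'))=1/|S|$, this is the claim. ∎

**Proof of Theorem 1.** For a nonempty subtree $H$ of a tree $T$, let $T_H$ be the tree formed by gluing two copies of $T$ along $H$. Let $\Phi(H)$ be the probability that the walk on $T_H$ satisfies $\mathcal A$ on the first copy and $\mathcal B$ on the second. This is a difference event on $T_H$. We have $\Phi(T)=\mathbb P(\mathcal A\cap\mathcal B)$, and $\Phi(H)=\mathbb P(\mathcal A)\mathbb P(\mathcal B)$ when $H$ is a single vertex.

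Let $u$ be a leaf of $H$, with neighbour $o\in H$. In $T_{H-u}$, both copies of $u$ are neighbours of $o$. Conditioning them to have equal heights produces exactly the walk on $T_H$. Lemma 4 therefore gives $\Phi(H)\ge\Phi(H-u)$. Deleting leaves one at a time proves the correlation inequality.

If $T$ spans $G$, the walk on $G$ is the walk on $T$ conditioned on
$$\mathcal A=\{|f(x)-f(y)|\le\max S\text{ for all }xy\in E(G)\}.$$
In the standard model, bipartiteness ensures that these differences are odd. Finally, $\mathcal B=\{R_T\le k\}$ is a difference event. ∎

It now suffices to prove (1) for trees. Write $q(T)=\mathbb P(R_T\le k)$.

## 3. Moving branches

For rooted trees $X,Y$, let $X\vee Y$ be obtained by identifying their roots. Let $X^{[t]}$ be obtained by attaching a path of length $t$ at the root and moving the root to its far end. Paths are rooted at an end. As unrooted trees,
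$$W\vee X^{[t]}=W^{[t]}\vee X.$$
The *depth* of a rooted tree is the largest distance from its root. A *branch vertex* has degree at least three. A *leg* is a path from a branch vertex to a leaf whose interior vertices have degree two.

Let $h_X^r(i)$ be the probability that the walk on $X$, with root at height $i$, stays in $[0,r]$. Thus $h_X^r(i)=h_X^r(r-i)$. The difference
$$\omega_X^r(i)=h_X^r(i)-h_X^{r-1}(i)$$
is the probability that it stays in $[0,r]$ and attains $r$. Counting translates gives
$$
Z_r(T):=\sum_i h_T^r(i)=\mathbb E(r+1-R_T)_+,\qquad q(T)=Z_k(T)-Z_{k-1}(T).\tag{2}
$$

**Lemma 5.** *Suppose $0\le i\le j$ and $i+j\le r$. In the standard model, suppose also that $i\equiv j\pmod 2$. Then $h_X^r(i)\le h_X^r(j)$ and $\omega_X^r(i)\le\omega_X^r(j)$.*

*Proof.* For $i<j$, use only the edge constraints and reflect the cluster of the root in $c=(i+j)/2$. This is injective and moves the root from $i$ to $j$. It moves values in $[0,c)$ to $(c,2c]\subseteq[0,r]$, and it does not move any vertex of height $r$. ∎

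**Lemma 6.** *Let $U$ be a tree with an automorphism exchanging vertices $x$ and $y$. In the standard model, assume their distance is even. Form $T_1$ by attaching rooted trees $W,Y$ at $x$. Form $T_2$ by attaching $W$ at $x$ and $Y$ at $y$. Then $q(T_1)\ge q(T_2)$.*

*Proof.* Let $K^r(i,j)$ be the probability that the walk on $U$ with $f(x)=i$ stays in $[0,r]$ and has $f(y)=j$. This kernel is symmetric and invariant under $(i,j)\mapsto(r-i,r-j)$. Therefore, whatever the distance between $x$ and $y$,
$$
Z_r(T_1)-Z_r(T_2)=2\sum_{\substack{0\le i<j\\ i+j<r}}K^r(i,j)\,\bigl(h_W^r(j)-h_W^r(i)\bigr)\bigl(h_Y^r(j)-h_Y^r(i)\bigr).\tag{3}
$$
In the standard model with even distance, only pairs of equal parity contribute. By Lemma 5, both differences are nonnegative and nondecreasing in $r$ for $r\ge i+j$. The same is true of $K^r(i,j)$. So (3) is nondecreasing in $r$, and (2) finishes the proof. ∎

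In particular,
$$
q(W\vee Y\vee P_a)\ge q(W\vee Y^{[a]}),\tag{4}
$$
where $a$ must be even in the standard model. Taking $Y=P_b$ *merges* two legs into one leg of length $a+b$.

**Proof of Theorem 2.** A tree that is not a path has a branch vertex with two legs. Merging them reduces the number of leaves and does not increase $q$. Iteration and Theorem 1 give (1).

As $M\to\infty$, the $M$-Lipschitz walk pinned at $0$, divided by $M$, converges in law to the uniform measure on the polytope of pinned real $1$-Lipschitz functions. Stochastic order is preserved under weak limits. ∎

**Proof of Theorem 3(c).** Choose a spanning tree containing the matching. The *deficiency* of a tree is the number of vertices missed by a maximum matching. It is unchanged by deleting a leaf together with its neighbour of degree two. Hence it is unchanged by merging an even leg with another leg at the same vertex.

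Perform such merges for as long as possible. If the result is not a path, it has either one branch vertex with at least three odd legs, or two branch vertices with at least two odd legs each. An odd leg contains an unmatched vertex other than its branch vertex, unless the branch vertex is matched into that leg. So the deficiency is at least two, a contradiction. Now apply (4) and Theorem 1. ∎

## 4. The standard model for large $k$

From now on $S=\{-1,1\}$, $h_X=h_X^k$ and $\omega_X=\omega_X^k$. The phrase "for large $k$" always refers to a threshold that does not depend on the trees involved. Independence gives
$$
h_{X\vee Y}=h_Xh_Y,\qquad \omega_{X\vee Y}=\omega_Xh_Y+h_X^{k-1}\omega_Y.\tag{5}
$$

For $b\ge2$, the *fork* $F_b=(P_1\vee P_1)^{[b-2]}$ has $b$ edges. A *stick* is a path $P_b$ with $b\ge1$, or a fork. We will show that a branch attached to a sufficiently deep tree can be replaced by a stick of the same size without increasing $q$.

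### 4.1 Growth away from the boundary

**Lemma 7.**

*(a) For each $\varepsilon>0$ and large $k$, every rooted tree $W$ satisfies $\omega_W(2)\ge(3-\varepsilon)\omega_W(0)$.*

*(b) Given $J$ and $C$, there are $J'>J$ and $D$ such that the following holds for large $k$. If $W$ has depth at least $D$ and $g\in\{h_W,\omega_W\}$, then*
$$g(i)\ge Cg(j)\qquad(0\le j\le J,\quad J'\le i\le k-J',\quad i\equiv j \bmod 2).$$

*Proof.* Let $u_D(i)$ be the probability that simple random walk from $i$ stays nonnegative for $D$ steps. By the reflection principle, $u_D(i)$ is the probability that a walk from $0$ ends in $[-i,i+1]$. Hence $u_D(i)/u_D(0)\to i+1$ as $D\to\infty$.

We claim that
$$
\frac{g(i)}{u_D(i)}\le\frac{g(i+2)}{u_D(i+2)}\qquad\text{if } i\ge0\text{ and }2(i+D+1)<k,\tag{6}
$$
both for $g=\omega_W$ with $W$ arbitrary, and for $g=h_W$ with $W$ of depth at least $D$.

We use induction on $D$ and then on the size of $W$. The case $D=0$ is Lemma 5. Let $D\ge1$.

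- If $W$ is a single vertex, then $\omega_W(i)=0$.
- If the root has degree at least two, split $W$ into two smaller rooted trees and use (5). For $h_W$, apply the induction hypothesis to the deeper part. The remaining factors $h^k$ and $h^{k-1}$ do not decrease from $i$ to $i+2$, by Lemma 5.
- If $W=Y^{[1]}$, let $g'$ be the corresponding function for $Y$. For $0\le x<k$, the ratio $g(x)/u_D(x)$ is a weighted average of $g'/u_{D-1}$ at $x-1$ and $x+1$, with the first point omitted when $x=0$. By induction, $g'(i+1)/u_{D-1}(i+1)$ lies between the two sides of (6).

This proves (6), and (a) follows.

For (b), choose $J'>\max\{J,C(J+1)\}$ and then take $D$ large. Let $i_0\in\{J'-1,J'\}$ have the parity of $i$. Lemma 5 and (6) give
$$g(i)\ge g(i_0)\ge \frac{u_D(i_0)}{u_D(j)}\,g(j)\ge Cg(j).\qquad∎$$

### 4.2 The cost of attaching a branch

Let $p_X(j)$ be the probability that the walk on $X$, with root at $0$, goes below $-j$. If $X$ has at most $k$ edges, then
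$$
L_W(X):=q(W)-q(W\vee X)=2\sum_{j\ge0}\omega_W(j)p_X(j).\tag{7}
$$
To see this, suppose both parts have range at most $k$. Their union has larger range exactly when $\max_W f-\min_X f>k$ or $\max_X f-\min_W f>k$. These events are disjoint, because the two differences sum to at most $2k$. They have equal probability by symmetry. Finally, with the root at $0$, we have $\omega_W(j)=\mathbb P(R_W\le k,\ \max_Wf=k-j)$.

For a given $W$, put
$$Q_t=q(W\vee P_t),\qquad \eta_t=\omega_{W^{[t]}}(0).$$
Applying (7) at the tip of the path gives
$$
Q_{t+1}=Q_t-\eta_t,\qquad q(W\vee F_b)=Q_{b-1}-\tfrac12\eta_{b-2}=\tfrac32Q_{b-1}-\tfrac12Q_{b-2}.\tag{8}
$$
Conditioning on the first steps gives
$$\eta_{t+1}=\tfrac12\omega_{W^{[t]}}(1),\qquad \eta_{t+2}=\tfrac14\bigl(\omega_{W^{[t]}}(0)+\omega_{W^{[t]}}(2)\bigr).$$
By Lemma 7(a), for each $\varepsilon>0$ and large $k$,
$$
\eta_{t+2}\ge(1-\varepsilon)\eta_t\qquad\text{for all }W,t.\tag{9}
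$$
We always take $\varepsilon\le1/4$. Then (8) and (9) imply
$$
q(W\vee X)\ge q(W\vee P_{b+1})\qquad\text{for every stick }X\text{ with }b\text{ edges}.\tag{10}
$$

### 4.3 Merging two short sticks

**Lemma 8.** *Fix $m$. For large $k$, the following holds for every $W$. If sticks $X_1,X_2$ have $m$ edges in total, then some stick $X$ with $m$ edges satisfies $q(W\vee X_1\vee X_2)\ge q(W\vee X)$.*

*Proof.* Call a stick even or odd according to its number of edges. If either stick is an even path, use (4). If both are $P_1$, their union is $F_2$. We exclude these cases.

By (7) and independence,
$$
L_W(X_1\vee X_2)=L_W(X_1)+L_W(X_2)-2\sum_j\omega_W(j)p_{X_1}(j)p_{X_2}(j).
$$
Every stick has $p(0)\ge1/2$. Even forks, and paths of length at least three, have $p(0)\ge5/8$. A stick of depth at least two has $p(1)\ge1/4$. Since $\omega_W(0)=\eta_0$ and $\omega_W(1)=2\eta_1$,
$$
L_W(X_1\vee X_2)\le L_W(X_1)+L_W(X_2)-\sigma_0\eta_0-\sigma_1\eta_1.\tag{11}
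$$
Here $\sigma_0=1/2$ if either stick is an odd fork, and $\sigma_0=5/8$ otherwise. Also $\sigma_1=1/4$ if both sticks have depth at least two, and $\sigma_1=0$ otherwise.

By (8),
$$L_W(P_b)=\sum_{t<b}\eta_t,\qquad L_W(F_b)=\sum_{t<b-1}\eta_t+\tfrac12\eta_{b-2}.$$
Use these formulas to write the right side of (11) as $\sum_t\alpha_t\eta_t$. For the stick $X$ chosen in the table below, write $L_W(X)=\sum_t\beta_t\eta_t$.

The *signature* of such an expression is the pair of coefficient sums over even $t$ and over odd $t$, with half the number of edges subtracted from each. Even paths, odd paths, even forks and odd forks have respective signatures
$$(0,0),\qquad(\tfrac12,-\tfrac12),\qquad(\tfrac12,-1),\qquad(-\tfrac12,0).$$

| $X_1,\ X_2$ | signature of $\alpha$, at most | $X$ | signature of $\beta$ |
|---|---|---|---|
| odd path, odd path | $(3/8,\,-1-\sigma_1)$ | $F_m$ | $(1/2,\,-1)$ |
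| odd path, even fork | $(3/8,\,-3/2)$ | $P_m$ | $(1/2,\,-1/2)$ |
| even fork, even fork | $(3/8,\,-2)$ | $F_m$ | $(1/2,\,-1)$ |
| odd path, odd fork | $(-1/2,\,-1/2)$ | $P_m$ | $(0,\,0)$ |
| even fork, odd fork | $(-1/2,\,-1)$ | $P_m$ | $(1/2,\,-1/2)$ |
| odd fork, odd fork | $(-3/2,\,-1/4)$ | $P_m$ | $(0,\,0)$ |

In each parity class, $\sum\beta_t\ge\sum\alpha_t+1/8$, with one exception. The exception is the odd class in the first row when one stick is $P_1$. There $\alpha_t=\beta_t$ for every odd $t$, so nothing needs proving for that class.

Let $d\le m-1$ be the depth of $X_1\vee X_2$. Then $\alpha_t\ge1$ for $t<d$, and $\alpha_t=0$ for $t\ge d$. Also $\beta_t\le1$ unless $t=m-2$. So there is a $t_*$ such that $\alpha_t\ge\beta_t$ for $t<t_*$ and $\alpha_t\le\beta_t$ for $t\ge t_*$.

Restrict to a nonexceptional parity class. Put $x=\sum_{t<t_*}(\alpha_t-\beta_t)\le m$, and let $\eta_*=\max_{t<t_*}\eta_t$, taken to be zero if there is no such $t$. By (9),
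$$\sum_t(\beta_t-\alpha_t)\eta_t\ge\bigl((1-\varepsilon)^m(x+\tfrac18)-x\bigr)\eta_*\ge0,$$
provided $\varepsilon$ is small in terms of $m$. Thus $L_W(X_1\vee X_2)\le L_W(X)$. ∎

### 4.4 A short leg far from the tip

The next lemma says that a leg of length four at the base of a long stick costs no more than one additional edge near its tip.

**Lemma 9.** *There are $b_0$ and $D$ such that the following holds for large $k$. If $W$ has depth at least $D$ and $X$ is a stick with $b\ge b_0$ edges, then some stick $X'$ with $b+1$ edges satisfies*
$$q(W\vee X\vee P_4)\ge q(W\vee X').$$

*Proof.* Put $C=2000$, $t=b-1$ and $\eta=\eta_t+\eta_{t+1}$. We will prove that, for $0\le j\le3$,
$$
\omega_W(j)h_X(j)\le32\eta/C,\qquad h_W^{k-1}(j)\,\omega_X(j)\le32\eta/C.\tag{12}
$$

These bounds suffice. By (5) and (7), they give
$$q(W\vee X\vee P_4)\ge q(W\vee X)-512\eta/C\ge q(W\vee X)-\eta/3.$$
If $X=P_b$, the last expression equals $\frac13q(W\vee P_{b+1})+\frac23q(W\vee F_{b+1})$, by (8). If $X=F_b$, it is at least $Q_{b-1}-\eta=Q_{b+1}$, because $\frac12\eta_{b-2}\le\frac23\eta_b$ by (9).

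*Choice of constants.* By Lemma 7(b), we may choose an even $J\ge6$ such that, for $J\le i\le k-J$ and $0\le j\le3$,
$$
\omega_W(i)\ge C\omega_W(j)\ \text{ if }i\equiv j \bmod 2,\qquad h_W(i)\ge Ch_W^{k-1}(j).\tag{13}
$$
The second bound needs no parity assumption, since both $h_W(j)$ and $h_W(j+1)$ are at least $h_W^{k-1}(j)$.

A second application gives $J'>J+1$ such that
$$
h_W(d_1)\ge(J+1)h_W(d_0)\tag{14}
$$
whenever $d_0\in\{J,J+1\}$ and $d_1\in\{J',J'+1\}$ have equal parity. Take $D$ large enough for both applications.

Let $K_t(e,i)$ be the probability that simple random walk from $e$ stays in $[0,k]$ for $t$ steps and ends at $i$. There is a $t_0$, depending only on $J$, such that
$$
\sum_{J\le i\le k-J}K_t(e,i)\ge\tfrac12h_{P_t}(e)\qquad(t\ge t_0,\ k\ge2J+2t_0).\tag{15}
$$
To prove this, condition on the position $z$ at time $t-t_0$. By symmetry assume $z\le k/2$, so the remaining steps cannot go above $k-J$. The probability that a bridge from $z$ stays nonnegative is nondecreasing in its endpoint, as one sees by changing a uniformly chosen down-step into an up-step. Hence, for a simple random walk $\xi$ from $z$,
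$$\mathbb P(\xi_{t_0}<J\mid \xi_0,\dots,\xi_{t_0}\ge0)\le\mathbb P(\xi_{t_0}<J\mid\xi_{t_0}\ge0)\le2J\max_x\mathbb P(\xi_{t_0}=x).$$
The right side is at most $1/2$ for large $t_0$. This proves (15). Set $b_0=t_0+1$.

*The first bound in (12).* Choose $e\in\{0,1\}$ with $e\equiv j+t\pmod2$. The stick $X$ contains $P_t$ as a rooted subtree. Prescribing at most three initial steps from $e$ to $j$ therefore gives $h_X(j)\le h_{P_t}(j)\le8h_{P_t}(e)$. By (13) and (15),
$$
2\eta\ge\omega_{W^{[t]}}(e)\ge\sum_iK_t(e,i)\omega_W(i)\ge\frac C2\,\omega_W(j)h_{P_t}(e)\ge\frac C{16}\,\omega_W(j)h_X(j).
$$

*The second bound in (12).* Put $g(i)=K_t(0,i)$, and let $\tilde g(i)$ be the contribution to $g(i)$ from paths that visit $k$. Define
$$G_1=\sum_{J\le i\le k-J}\tilde g(i),\qquad G_2=\sum_{i>k-J}g(i).$$
Reflecting a path after its last visit to the level midway between the two endpoints being compared gives
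$$
\tilde g(i)\le\tilde g(i+J)\quad(0\le i<J),\qquad g(i)\le g(i-2)\quad(i\ge k/2+1).\tag{16}
$$

Prescribing $j$ initial up-steps gives $\omega_X(j)\le8\omega_{X^{[j]}}(0)$. The stick $X^{[j]}$ contains a rooted path of length $t$, and every vertex off that path is within distance four of its tip. If the walk on the stick attains $k$, then this path either visits $k$ or ends above $k-J$. The first inequality in (16) now yields
$$
\omega_X(j)\le8(2G_1+G_2).\tag{17}
$$

By (13),
$$
\eta\ge\omega_{W^{[t]}}(0)\ge\sum_i\tilde g(i)h_W(i)\ge C\,G_1h_W^{k-1}(j).\tag{18}
$$

To bound $G_2$, note that translation by one gives $\omega^{k-1}_{W^{[t]}}(0)\le\omega^k_{W^{[t]}}(1)=2\eta_{t+1}$. Therefore
$$
2\eta\ge h^k_{W^{[t]}}(0)-h^{k-2}_{W^{[t]}}(0)\ge\sum_i g(i)\bigl(h_W^k(i)-h_W^{k-2}(i)\bigr).
$$
All summands are nonnegative. For $i=k-d$, symmetry shows that the bracket equals $h_W^k(d)-h_W^{k-2}(d-2)$, which is at least $h_W(d)-h_W(d-2)$.

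Take $d_0,d_1$ as in (14), with the parity of $k-t$, and keep only the terms $d=d_0+2,d_0+4,\dots,d_1$. For these terms, (16) gives $g(k-d)\ge G_2/J$. The sum telescopes, and (13) and (14) give
$$
2\eta\ge\frac{G_2}{J}\bigl(h_W(d_1)-h_W(d_0)\bigr)\ge G_2h_W(d_0)\ge C\,G_2h_W^{k-1}(j).\tag{19}
$$
Combining (17), (18) and (19) proves the second bound in (12). ∎

### 4.5 Straightening the tree

Fix $b_0$ and $D$ from Lemma 9. Take $k\ge2D+2$ large enough for Lemma 9, for Lemma 8 with every $m\le2b_0$, and for (9) with $\varepsilon=1/4$.

**Proposition 10.** *If $W$ has depth at least $D$ and $X$ has $m\ge1$ edges, then some stick $X'$ with $m$ edges satisfies $q(W\vee X)\ge q(W\vee X')$.*

*Proof.* We use induction on $m$, simultaneously for all $W$. The case $m=1$ is trivial. If $X=Y^{[1]}$, apply the induction hypothesis to $W^{[1]}\vee Y$.

Otherwise $X=X_1\vee X_2$, where the parts have $a$ and $b$ edges and $1\le a\le b$. Two applications of the induction hypothesis let us assume that both parts are sticks. If $b<b_0$, use Lemma 8.

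Suppose $b\ge b_0$. By (10), we may replace $X_1$ by $P_{a+1}$, and it suffices to reach a stick with at most $m$ edges. If $a\le3$, extend $P_{a+1}$ to $P_4$ and apply Lemma 9.

If $a\ge4$, write $a+1=2s+c$ with $s\ge1$ and $c\in\{3,4\}$. Attach an extra copy of $P_c$ at the root. The path $U=P_c\vee P_{a+1}$ has an automorphism exchanging the root with the vertex at distance $2s$ along $P_{a+1}$. Lemma 6 gives
$$
q(W\vee X_2\vee P_{a+1})\ge q(W\vee X_2\vee U)\ge q\bigl(W\vee P_c\vee(P_c\vee X_2)^{[2s]}\bigr).
$$
Since $P_c\subseteq P_4$, we can remove both copies of $P_c$ by Lemma 9. Apply it first with $(W\vee P_c)^{[2s]}$ in place of $W$, and then with $W$ itself. The resulting stick has
$$b+2s+2=a+b+3-c\le m$$
edges. ∎

**Proof of Theorem 3(b).** Let $T$ be a tree with $m$ edges. If its diameter is at most $k$, then $q(T)=1$. Otherwise, split it at a middle vertex of a longest path into two rooted trees of depth at least $D+1$.

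By Proposition 10, replace one part by a stick. This stick has depth at least $D$, so we can then replace the other part by a stick too. The resulting tree is $P_m$, or $F_m$, or a tree $F_m^*$ with a fork at each end.

Now use (8) with $W$ a single vertex, so that $Q_t=q(P_t)$. Every path counted by $\eta_t=\omega_{P_t}(0)$ can be prolonged by a step inside $[0,k]$. Thus $\eta_{t+1}\ge\eta_t/2$, and
$$q(F_m)=Q_{m-1}-\tfrac12\eta_{m-2}\ge Q_m.$$
Applying (8) at both ends of $F_m^*$ gives
$$
q(F_m^*)=\tfrac94Q_{m-2}-\tfrac32Q_{m-3}+\tfrac14Q_{m-4}
=Q_{m-2}-\tfrac54\eta_{m-3}+\tfrac14\eta_{m-4}.
$$
This is at least $Q_m=Q_{m-2}-\eta_{m-2}-\eta_{m-1}$, because $\eta_{m-2}\ge\frac12\eta_{m-3}$ and $\eta_{m-1}\ge\frac34\eta_{m-3}$. Theorem 1 extends the result to all connected bipartite graphs. ∎

## 5. The standard model for fixed $k$

**Proposition 11.** *For each fixed $k$ and all sufficiently large $m$, every tree $T$ with $m$ edges satisfies $q(T)\ge q(P_m)$.*

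*Proof.* Let $A,B$ be the colour classes of $T$. For $k\le1$, the value $q(T)$ depends only on $m$. A height function has range at most two exactly when it is constant on $A$ or on $B$. So for $k=2$,
$$q(T)=2^{-m}\bigl(2^{|A|}+2^{|B|}-2\bigr).$$
This is smallest when the classes are as equal as possible, as they are for the path.

Let $k\ge3$, and suppose $T$ is not a path. Let $\Pi$ be the matrix on $\{0,\dots,k\}$ with entries $\frac12\mathbf 1_{\{|i-j|=1\}}$. Its Perron eigenvalue and eigenvector are
$$\lambda=\cos\frac{\pi}{k+2},\qquad \phi(i)=\sin\frac{(i+1)\pi}{k+2}.$$
In particular, $q(P_m)\le Z_k(P_m)\le(k+1)\lambda^m$. Constants below depend only on $k$.

*Trees with many leaves.* We use the entropy argument of [9]. Root $T$ at a non-leaf. On the non-leaves, run the stationary tree-indexed Markov chain with transition probabilities $\Pi(i,j)\phi(j)/(\lambda\phi(i))$. Give each leaf a uniformly random admissible height in $[0,k]$.

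By stationarity, a step of the chain has conditional entropy $\log(2\lambda)$. A uniform step has conditional entropy $\log(2\lambda)+\gamma$ for some $\gamma>0$, since the chain is not uniform at state $1$. Entropy is at most the logarithm of the size of the support. Hence, if $T$ has $\ell$ leaves,
$$q(T)\ge\frac{Z_k(T)}{k+1}\ge\frac{e^{\gamma\ell}\lambda^m}{k+1}.$$
This settles the case $e^{\gamma\ell}\ge(k+1)^2$. We may therefore assume that $\ell$ is bounded.

*Trees with boundedly many leaves.* Comparing the constant vector with $\phi$ gives $h_{P_s}(i)\asymp\lambda^s$ for $0\le i\le k$. Attaching paths one at a time extends this to
$$
h_X(i)\asymp\lambda^{|E(X)|}\tag{20}
$$
for trees $X$ with boundedly many leaves. The same argument in $[0,k-1]$ gives
$$Z_{k-1}(T)=O\bigl(\cos^m(\pi/(k+1))\bigr)=o(\lambda^m).$$
By (2), it now suffices to find a constant $\delta>0$ such that
$$
Z_k(T)\ge Z_k(P_m)+\delta\lambda^m.\tag{21}
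$$

*Proof of (21) for odd $k$.* The heights $j$ and $k-j$ have opposite parity, and $h_X(j)=h_X(k-j)$. So the inequality for $h^k$ in Lemma 5 holds without the parity assumption. By (3), merging any two legs at a vertex does not increase $Z_k$.

Merge legs until three remain, of lengths $a,b,c$. Let $j\in\{1,2\}$ have the parity of $a$. By (3), the final merge decreases $Z_k$ by at least
$$\Pi^a(0,j)\bigl(h_{P_b}(j)-h_{P_b}(0)\bigr)\bigl(h_{P_c}(j)-h_{P_c}(0)\bigr).$$
Moreover,
$$h_{P_b}(j)-h_{P_b}(0)\ge h_{P_b}(1)-h_{P_b}(0)=\tfrac12\sum_{0<i<k}\Pi^{b-1}(1,i),$$
and likewise for $c$. All three factors are positive for $a,b,c\ge1$. By the Perron–Frobenius theorem for $\Pi^2$ on each parity class, they are at least constant multiples of $\lambda^a$, $\lambda^b$ and $\lambda^c$. This proves (21).

*Proof of (21) for even $k$.* Write $Z_k=Z^A+Z^B$, where $Z^A$ is the contribution of height functions that are odd on $A$. The following operations preserve $|A|$ and do not increase $Z^A$.

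1. Delete a leaf belonging to $B$. Its neighbour has odd height, so both choices for the leaf are admissible and $Z^A$ is unchanged.

2. Split a branch vertex $v\in B$. Write the tree as $W\vee(Y_1\vee Y_2)^{[1]}$, where $Y_1,Y_2$ are rooted at $v$ and each has an edge. Replace it by $W\vee Y_1^{[1]}\vee Y_2^{[1]}$. This decreases $Z^A$ by
$$
\frac14\sum_{i\text{ odd}}h_W(i)\prod_{r=1}^2\bigl(h_{Y_r}(i+1)-h_{Y_r}(i-1)\bigr).\tag{22}
$$
Every term is nonnegative by Lemma 5 and symmetry.

3. Merge two even legs at a vertex of $A$. Here we use (3), restricted to odd $i,j$.

The first two operations lead to a tree in which every vertex of $B$ has degree two. The third then leads to a path with $2|A|-2$ edges and ends in $A$. Therefore
$$Z^A(T)\ge z_{|A|},\qquad\text{where } z_a=\langle\mathbf 1_{\rm odd},\Pi^{2a-2}\mathbf 1_{\rm odd}\rangle.$$
Similarly $Z^B(T)\ge z_{|B|}$. Both are equalities for paths, by operation 1. Since $\Pi^2$ is positive semidefinite, the sequence $z_a$ is convex. The colour classes of a path are as equal as possible, so
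$$z_{|A|}+z_{|B|}\ge Z_k(P_m).$$

It remains to obtain a strict gain. Name the classes so that $B$ contains a branch vertex, and perform operation 2 first. For $Y=X^{[1]}$, Lemma 5 and $k\ge4$ give
$$h_Y(2)=\tfrac12\bigl(h_X(1)+h_X(3)\bigr)\ge h_X(1)=2h_Y(0).$$
By (5), $h_Y(2)\ge2h_Y(0)$ for every rooted tree with an edge. The term $i=1$ in (22) is therefore at least $\frac1{16}h_W(1)h_{Y_1}(2)h_{Y_2}(2)$. By (20), this is at least $\delta\lambda^m$. This proves (21). ∎

**Proof of Theorem 3(a).** Part (b) covers $k\ge k_0$. Apply Proposition 11 to each of the finitely many $k<k_0$, take the largest threshold, and use Theorem 1. ∎
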